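\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Suc}{\mathit{SS}}
\newcommand{\FF}{\mathit{FF}}
\newcommand{\Res}{\mathit{Res}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\fail}{\mathit{fail}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ol}{\overline}

\title{The weakest verification condition for logic programmers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naish proved that a logic program with ground negation as failure returns no
wrong answers, and misses none when it terminates, if its intended
interpretation is a three-valued model. He asked for the weakest condition
with this effect. Neither his condition nor its four-valued successors are
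necessary. We give a clause by clause condition which is necessary and
sufficient for every normal program and every three-valued specification,
with no assumption about termination or floundering. Its declarative core
is the \emph{graded model}, which replaces truth values by natural numbers
and infinity. Graded models alone are exact for programs which do not
flounder. For arbitrary programs they give the weakest sound condition that
is unaffected by adding ground instances of clauses. They also give the
weakest condition that is sound for left to right Prolog and stable under
partial evaluation. Finally, we show that correctness cannot be expressed
in monadic second-order logic over the ground program, so finitely many
truth values cannot replace the grades.

\medskip\noindent
\emph{Keywords:} Models, SLDNF resolution, negation, floundering,
verification, inadmissibility, completeness of proof methods
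\end{abstract}

\section{Introduction}

A programmer whose correctness proof will not go through has three things to
suspect: the program, the invariant and the proof method. It is a great help
to be able to rule out the third. For logic programs with negation, the
familiar model-based methods do not allow this. There are correct programs
they cannot verify, however cleverly the invariant is chosen.

Our starting point is the semantics of Naish \cite{Naish06}. The programmer
classifies ground atoms as true, false or inadmissible and checks one clause
at a time that this classification is a model. Naish's main results are that
computed answers are then not false, failed goals are not true, and
terminating all-solutions computations miss nothing true. He closes by
asking how weak a condition can be while still ensuring correct behaviour.
Later work weakened the hypothesis by using four truth values
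\cite{NS14,Drabent22,Drabent25}. Here we turn the implication into an
equivalence.

There are three results. First, a program is correct for a specification if
and only if the specification is supported by what we call a conditional
model (Theorem~\ref{thm:exact}). This covers all normal programs, goals and
computation rules, and all alphabets with a constant. Second, the simpler
graded models are exact when there is no floundering
(Theorem~\ref{thm:noflounder}), and in general they verify everything that a
declarative method can verify (Theorem~\ref{thm:weakest}). In particular
they subsume every method which is sound for Kunen's semantics, and are
strictly more powerful. Third, no method based on finitely many truth values
for ground atoms is exact, even for definite programs
(Theorem~\ref{thm:mso}).

Some qualification is needed. As in \cite{Naish06}, programs are pure,
unification has the occurs check, and negative literals wait until they are
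ground. Correctness is partial correctness. If all true atoms succeed and all
false atoms fail then Naish's method already applies, once the specification
is suitably strengthened. The gain therefore concerns specifications which
constrain computations that loop or flounder, such as a claim that a
perpetual process never fails.

We begin with a synopsis for programmers, followed by the background and the
reasons why earlier conditions are not necessary. We then give operational,
model-theoretic and fixpoint semantics and prove the exactness theorems. The
next section establishes the limits of declarative reasoning. We end with a
verification example.

\section{Synopsis for programmers}

To show that a program returns no wrong answers and never discards a right
one, you can proceed as follows.
\begin{enumerate}
\item Give each ground atom and each negated ground atom a \emph{grade},
either a natural number or $\infty$. Think of it as a depth to which the
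literal is sure to resist refutation.
\item Give grade $\infty$ to the atoms you intend to be true and to the
negations of those you intend to be false. The other grades are yours to
choose.
\item If an atom has grade above $n$, find a matching clause instance in which
all body literals have grade at least $n$.
\item If the negation of an atom has grade above $n$, check that each matching
ground clause instance has a body literal whose opposite has grade at least
$n$.
\end{enumerate}
In step 3 you may put a special constant $\bot$ for a variable that stays
unbound. The negation of an atom containing $\bot$ may be given grade
$\infty$, since it will never be called.

If your program is correct and no ground atom flounders, suitable grades
always exist. If it avoids wrong answers only because it flounders, you must
replace step 4 by a check that keeps track of delayed negations
(Definition~\ref{def:cond}). With that change, every correct program can be
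verified.

\section{Motivation and background}

\subsection{Three- and four-valued models}\label{sec:four}

Fix an alphabet with at least one constant. A \emph{program} $P$ is a finite
sequence of clauses $H\leftarrow B$, where $B$ is a possibly empty conjunction
of literals. The disjunctive programs of \cite{Naish06} are another notation
for these. The complement of a literal $L$ is written $\ol L$.

A \emph{specification} $M=(T,F)$ is a pair of disjoint sets of ground atoms;
the remaining ground atoms are \emph{inadmissible}. The \emph{true} literals
are the atoms of $T$ and the negations of the atoms of $F$. Their complements
are \emph{false}. A ground conjunction is true if all its literals are true
and false if one of them is false.

The standard verification conditions have a common form. Call a set $W$ of
ground literals a \emph{four-valued model} of $P$ if
\begin{enumerate}
\item each atom in $W$ is the head of a ground clause instance whose body
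literals are all in $W$, and
\item whenever $\neg A\in W$, each ground clause instance with head $A$ has a
body literal $L$ with $\ol L\in W$.
\end{enumerate}
A Naish model is such a $W$ with no complementary pair, $W$ being its set of
true literals. Allowing complementary pairs gives the models of Naish and
S{\o}ndergaard \cite{NS14}, where $W$ is the set of literals not made false.
It also gives the condition for correctness used by Drabent \cite{Drabent25},
which continues work of Drabent and Mi{\l}kowska \cite{DM05}. To be generous
to these methods, we let the programmer choose any $W$ containing the true
literals of $M$.

A stronger sufficient condition for correctness under Kunen's semantics
\cite{Kunen87} appears in \cite{Drabent22}. We know it only through the
reference to it in \cite{Drabent25}, and our comparison
(Corollary~\ref{cor:kunen}) does not depend on its form.

\subsection{Correct programs need not have models}\label{sec:gaps}

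There are three separate obstacles. The first is consistency. The program
$p\leftarrow\neg p$ never fails on $p$, so it respects the specification in
which $p$ is true. It has no Naish model making $p$ true. The four-valued
model $\{p,\neg p\}$ solves this problem.

The second is the well known gap between finite failure and the greatest
fixpoint \cite{AvE82}. With the clauses
\[
p\leftarrow q(X)\qquad\qquad q(s(X))\leftarrow q(X)
\]
the goal $p$ never fails. However, no four-valued model contains $p$, since it
would have to contain $q(t)$ for an infinite sequence of ever smaller terms
$t$.

The third is floundering. Take the single clause $p\leftarrow\neg q(X)$ and
let $p$ be false. The goal $p$ flounders, so no wrong answer is returned. If
we add the instance $p\leftarrow\neg q(a)$ then $p$ succeeds. The two programs
have the same clause instances, so a method which looks only at instances
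cannot tell them apart.

\subsection{Stages, unbound variables and conditional facts}

Each tool we use against these obstacles has a history. Grades record finite
stages of an immediate consequence operator, as in the characterisations of
finite failure in \cite{AvE82,Kunen87} and in step-indexed models of types
\cite{AM01}. The uniqueness of our fixpoint is a contraction argument of the
kind in \cite{Fitting94}. Encoding unbound variables by new symbols comes from
Naish's work on delays \cite{Naish14}. Conditional facts are due to Bry
\cite{Bry89} and to Dung and Kanchanasut \cite{DK89}, and we combine them with
most general unifiers as in the s-semantics \cite{FLMP89}.

There are also earlier exact accounts of negation as failure. SLDNF resolution
is complete for Kunen's semantics under fairness and non-floundering
assumptions \cite{Drabent96}. St\"ark \cite{Staerk94} characterises a variant
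which may instantiate negative literals, and Andrews \cite{Andrews97}
characterises depth-first Prolog. The second obstacle can be removed by moving
to non-Herbrand domains \cite{Kunen87,BB90}. Our aim is an exact condition on
approximate specifications, over finite terms, for the operational semantics
of \cite{Naish06} with floundering left in.

\section{A graded semantics for normal programs}

\subsection{Operational semantics}

We define computations from the bottom up, in the manner of
\cite{Kunen89,AD94}. A \emph{goal} is a conjunction of literals. A \emph{node}
$(E\mid\Gamma)$ consists of a finite unifiable set of equations $E$ and a goal
$\Gamma$. Let $\sigma_E$ be an idempotent most general unifier (mgu) of $E$. A
literal $L$ is \emph{grounded} at the node if $L\sigma_E$ is ground.

\begin{definition}[$(U,V)$-tree]\label{def:tree}
Let $U$ and $V$ be sets of ground atoms, taken to succeed and to fail
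respectively. A \emph{$(U,V)$-tree} for a goal $G$ is a finite tree with root
$(\emptyset\mid G)$. Each node $(E\mid\Gamma)$ is either an \emph{open} leaf
or has a selected literal of one of three kinds.
\begin{enumerate}
\item An atom $A$. There is a child for each clause $H\leftarrow B$, renamed
with new variables, such that $E\cup\{A=H\}$ is unifiable. The child has these
equations, and $B$ in place of $A$.
\item A grounded literal $\neg A$ with $A\sigma_E\in V$. There is one child,
in which the literal is deleted.
\item A grounded literal $\neg A$ with $A\sigma_E\in U$. There are no children.
\end{enumerate}
An open node is \emph{successful} if $\Gamma$ is empty, and \emph{floundered}
if $\Gamma$ is non-empty and consists of negative literals which are not
grounded. The tree is \emph{failed} if it has no open node.
\end{definition}

Let $\suc(V)$ be the set of ground atoms having a $(U,V)$-tree with a
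successful node. This does not depend on $U$, since the other branches can be
left open. Let $\fail(U,V)$ be the set of ground atoms having a failed
$(U,V)$-tree. Both operators are monotonic. Let $(\Suc,\FF)$ be the least pair
of sets with
\[
\suc(\FF)\subseteq\Suc,\qquad \fail(\Suc,\FF)\subseteq\FF .
\]
By monotonicity these inclusions are equalities. A \emph{computation} is an
$(\Suc,\FF)$-tree.

The positive nodes of one of Naish's observations trees form a computation
once we omit failed nodes and the steps that leave a goal unchanged, and add
unexplored siblings as open nodes. Conversely, any computation arises from a
suitable choice of selected literals. As in Prolog, we take the search inside
a negation to stop at its first success.

A ground substitution $\theta$ for the variables of $G$ is \emph{consistent}
with a node $(E\mid\Gamma)$ if $E\theta$ is unifiable.

\begin{definition}[correctness]
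$P$ is \emph{correct} for $M$ if, for every goal $G$, every computation for
$G$ and every ground substitution $\theta$ for the variables of $G$,
\begin{enumerate}
\item if $\theta$ is consistent with a successful node then $G\theta$ is not
false, and
\item if $G\theta$ is true then $\theta$ is consistent with some open node.
\end{enumerate}
\end{definition}

The first condition is Naish's soundness modulo inadmissibility. The second is
his soundness of finite failure when the tree is failed, and his strong
completeness when all open nodes are successful or floundered. It also applies
to unfinished computations.

\subsection{Model-theoretic semantics}

Let $\bot$ be a new constant. An \emph{extended} term, atom, literal or clause
instance is a variable-free one which may contain $\bot$. We reserve the word
\emph{ground} for those without $\bot$.

A \emph{grading} $r$ maps extended literals to $\N\cup\{\infty\}$. The grade of
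a conjunction is the least grade of its literals, and is $\infty$ if it is
empty. A grading \emph{supports} $M$ if every true literal has grade $\infty$.

\begin{definition}[graded model]
A grading $r$ is a \emph{graded model} of $P$ if, for all extended atoms $A$
and all $n\in\N$,
\begin{description}
\item[(M1)] if $r(A)>n$ then some extended clause instance $A\leftarrow B$ has
$r(B)\ge n$, and
\item[(M2)] if $r(\neg A)>n$ then every ground clause instance $A\leftarrow B$
has a literal $L$ in $B$ with $r(\ol L)\ge n$.
\end{description}
\end{definition}

Condition (M2) is vacuous when $A$ contains $\bot$. Unlike a level mapping
used to prove termination, a grading limits how fast the numbers can fall. It
does not force them to fall.

For the third obstacle we must see which variables a derivation binds. A
\emph{conditional fact} is a clause $H\leftarrow N$, possibly with variables,
whose body contains only negative literals. We identify conditional facts
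which differ by renaming variables or reordering the body. A set $C$ of them
is \emph{closed} if the following holds for each clause of $P$, with head $H$,
positive body atoms $A_1,\dots,A_k$ and negative body literals $N$. If
$H_1\leftarrow N_1,\dots,H_k\leftarrow N_k$ are in $C$, renamed apart from the
clause and each other, and $\mu$ is an mgu of $\{A_1=H_1,\dots,A_k=H_k\}$,
then
\[
(H\leftarrow N,N_1,\dots,N_k)\mu\in C .
\]
For a set $V$ of ground atoms, let $C[V]$ be the set of ground atoms $H\theta$
such that $H\leftarrow N$ is in $C$, $\theta$ binds \emph{only variables of
$H$}, and every atom negated in $N\theta$ belongs to $V$. A conditional fact
with a body variable not in its head thus contributes nothing.

\begin{definition}[conditional model]\label{def:cond}
A grading $r$ is a \emph{conditional model} of $P$ if it satisfies
\textup{(M1)} and
\begin{description}
\item[(M3)] there is a closed set $C$ such that $r(\neg A)<\infty$ for all
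$A\in C[V]$, where $V$ is the set of ground atoms of finite grade.
\end{description}
\end{definition}

\begin{proposition}\label{prop:chain}
If $W$ is a four-valued model then the grading which is $\infty$ on $W$ and
$0$ elsewhere is a graded model. Every graded model is a conditional model.
\end{proposition}

\begin{proof}
The first statement is immediate from the definitions. For the second, call a
ground clause $H\leftarrow B$ \emph{valid} if $r(\neg H)=\infty$ implies
$r(\ol L)=\infty$ for some $L$ in $B$. Bodies are finite, so by (M2) all
ground instances of program clauses are valid. Replacing a positive body atom
of a valid clause by the body of a valid clause for that atom gives a valid
clause. Hence the set $C$ of conditional facts whose ground instances are all
valid is closed. It satisfies (M3).
\end{proof}

\subsection{Fixpoint semantics}

Define a monotonic operator $\Psi$ on gradings by
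\begin{align*}
\Psi(r)(A)&=\sup\{\,r(B)+1 : A\leftarrow B
   \text{ is an extended clause instance}\,\},\\
\Psi(r)(\neg A)&=\inf\{\,\sup\nolimits_{L\in B}\,(r(\ol L)+1) : A\leftarrow B
   \text{ is a ground clause instance}\,\},
\end{align*}
where $\sup\emptyset=0$ and $\inf\emptyset=\infty$. Conditions (M1) and (M2)
together say $r\le\Psi(r)$.

\begin{proposition}\label{prop:fix}
$\Psi$ has exactly one fixpoint $\rho$, which is the greatest graded model.
For a ground literal $L$, at most one of $\rho(L)$ and $\rho(\ol L)$ is
finite.
\end{proposition}

\begin{proof}
By Tarski's theorem the greatest $r$ with $r\le\Psi(r)$ is a fixpoint. Since
$\min(\Psi(r),n+1)$ is determined by $\min(r,n)$, induction on $n$ shows that
any two fixpoints are equal.

Let $W$ be the set of ground literals $L$ with $\rho(\ol L)<\infty$. The
equation for $\rho(\neg A)$ gives the first condition of a four-valued model
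for $W$, and the equation for $\rho(A)$ gives the second. By
Proposition~\ref{prop:chain} and maximality, $\rho$ is $\infty$ on $W$.
\end{proof}

We will use two consequences of the fixpoint equations. For $r=\rho$:
\begin{description}
\item[(P1)] Every extended clause instance $A\leftarrow B$ has
$r(B)+1\le r(A)$, and $r(\neg A)=\infty$ whenever $A$ contains $\bot$.
\item[(P2)] If $r(\neg A)<\infty$ then some ground clause instance
$A\leftarrow B$ has $r(\ol L)<r(\neg A)$ for all $L$ in $B$.
\end{description}

We also need a version in which the grades of negative literals are fixed in
advance. For a set $U$ of ground atoms put $r_U(\neg A)=0$ if $A\in U$ and
$r_U(\neg A)=\infty$ otherwise. On atoms, let $r_U$ be the greatest solution of
the equations $r_U(A)=\Psi(r_U)(A)$, which exists by Tarski's theorem. Then
$r_U$ satisfies (M1) and (P1). It depends only on $U$ and the set of extended
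clause instances.

\subsection{Relationships between semantics}

The first lemma says that a goal of infinite grade survives any finite amount
of computation. A \emph{solution} of $E$ is an assignment of extended terms to
variables which makes the two sides of each equation identical. A set of
equations with a solution is unifiable.

\begin{lemma}[survival]\label{lem:survive}
Suppose $r$ satisfies \textup{(M1)} and $r(\neg A)<\infty$ for all $A\in U$.
Let $\theta$ be a ground substitution for the variables of $G$ with
$r(G\theta)=\infty$. Then every $(U,V)$-tree for $G$ has an open node
$(E\mid\Gamma)$ such that $E$ has a solution $\beta$ extending $\theta$ with
$r(\Gamma\beta)>0$.
\end{lemma}

\begin{proof}
Let $h$ be the height of the tree. Choose $m\in\N$ bounding $r(\neg A)$ for the
finitely many atoms $A\in U$ used in steps of the third kind, and put
$c=h+m+1$. We walk down from the root, keeping at depth $d$ a solution $\beta$
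which extends $\theta$ and has $r(\Gamma\beta)\ge c-d$. Note that $c-d>m$.

If an atom $A$ is selected, (M1) gives an extended clause instance with head
$A\beta$ and body of grade at least $c-d-1$. Extend $\beta$ to the new
variables of that clause and move to the corresponding child. At a step of the
second kind move to the only child. A step of the third kind is impossible,
since its literal $\neg A$ would have $r(\neg A\beta)=r(\neg A\sigma_E)\le m$.
So the walk ends at an open node.
\end{proof}

The converse is where $\bot$ is needed.

\begin{lemma}[failure]\label{lem:fail}
Suppose $r$ satisfies \textup{(P1)}, $A$ is ground and $r(A)=m<\infty$. Then
$A$ has a failed $(U,\emptyset)$-tree for some finite set $U$ of ground atoms
$A'$ with $r(\neg A')<m$.
\end{lemma}

\begin{proof}
Build a tree in rounds. In each round, below each open node, select in turn
all the positive atoms that node had at the start of the round. The tree stays
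finite. We claim that after $j$ rounds, for each open node $(E\mid\Gamma)$ and
each solution $\beta$ of $E$, the goal $\Gamma\beta$ contains a negative
literal of grade less than $m$ or an atom of grade at most $m-j$.

This holds for $j=0$. A solution at a node is also a solution at its
ancestors, and negative literals are never removed. By (P1), an atom of grade
at most $m-j$ is replaced by a body containing a literal of grade at most
$m-j-1$. This proves the claim.

After $m+1$ rounds only the first alternative is possible. At each open node
let $\beta$ be $\sigma_E$ followed by the replacement of all variables by
$\bot$. Some $\neg A_1$ in $\Gamma$ has $r(\neg A_1\beta)<m$. By (P1),
$A_1\beta$ does not contain $\bot$, so $A_1\sigma_E$ is ground and equals
$A_1\beta$. Put this atom in $U$ and select $\neg A_1$. No open node remains.
\end{proof}

Applying both lemmas to $r_U$ gives the following.

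\begin{corollary}\label{cor:fail}
$\fail(U,V)$ is the set of ground atoms $A$ with $r_U(A)<\infty$.
\end{corollary}

For success, let $\Res$ be the least closed set of conditional facts. We use
skeletons, as in \cite{DM93}. A \emph{skeleton} $K$ is a finite tree of
variable-disjoint variants of program clauses, with exactly one child for each
positive body atom. Write $h(K)$ for the head of its root and $N(K)$ for the
conjunction of all its negative literals. Let $E(K)$ equate each positive body
atom with the head of the corresponding child.

An mgu can be computed in stages, and sets of equations with no common
variables can be solved separately. By induction, $\Res$ therefore consists of
the clauses $(h(K)\leftarrow N(K))\mu$ where $\mu$ is an mgu of $E(K)$.
Unifying $h(K)\mu$ with a ground atom $A$ binds just the variables of
$h(K)\mu$. Hence
\begin{equation}\label{eq:skel}
\parbox{0.85\textwidth}{$A\in\Res[V]$ if and only if, for some skeleton $K$,
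the set $E(K)\cup\{A=h(K)\}$ has an mgu which maps every atom negated in
$N(K)$ into $V$.}
\end{equation}

\begin{lemma}[success]\label{lem:succ}
$\suc(V)=\Res[V]$. Moreover, suppose a ground substitution $\theta$ for the
variables of $G$ is consistent with a successful node of a $(U,V)$-tree for
$G$. Then the positive literals of $G\theta$ are in $\suc(V)$ and its negated
atoms are in $V$.
\end{lemma}

\begin{proof}
Given $K$ as in (\ref{eq:skel}), resolve the positive atoms as $K$ prescribes
and then delete the negative literals. This shows $\Res[V]\subseteq\suc(V)$.

Now take a successful node with equations $E$, consistent with $\theta$. The
clauses used on its branch form a skeleton $K_A$ for each positive literal $A$
of $G$, and $E$ is the union of the sets $E(K_A)\cup\{A=h(K_A)\}$. Each
negative literal of $G$ or of these skeletons was grounded when it was
deleted. So every unifier of $E$ maps its atom into $V$.

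The sets $E(K_A)\cup\{A\theta=h(K_A)\}$ are unifiable and share no variables.
Their mgus, together with $\theta$, unify $E$. Thus the negated atoms of
$G\theta$ are in $V$, and each mgu maps the atoms negated in its own skeleton
into $V$. By (\ref{eq:skel}), each $A\theta$ is in $\Res[V]$. Taking $G$ to be
a ground atom gives $\suc(V)\subseteq\Res[V]$.
\end{proof}

\begin{lemma}\label{lem:bound}
If $r$ is a conditional model then $r(\neg A)<\infty$ for $A\in\Suc$ and
$r(A)<\infty$ for $A\in\FF$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the sets of ground atoms $A$ with $r(\neg A)<\infty$ and
with $r(A)<\infty$, respectively. By Lemma~\ref{lem:succ} and (M3),
$\suc(V)=\Res[V]\subseteq C[V]\subseteq U$. By Lemma~\ref{lem:survive},
$\fail(U,V)\subseteq V$. Since $(\Suc,\FF)$ is the least such pair,
$\Suc\subseteq U$ and $\FF\subseteq V$.
\end{proof}

We can now prove the main theorem.

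\begin{theorem}[exactness]\label{thm:exact}
For every program $P$ and specification $M=(T,F)$ the following are
equivalent.
\begin{enumerate}
\item[(a)] $P$ is correct for $M$.
\item[(b)] $\Suc\cap F=\emptyset$ and $\FF\cap T=\emptyset$.
\item[(c)] Some conditional model of $P$ supports $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
To get (b) from (a), take $G$ to be a ground atom.

Assume (b) and let $r=r_{\Suc}$, which satisfies (M1). By
Corollary~\ref{cor:fail}, the ground atoms of finite grade are those in $\FF$.
By Lemma~\ref{lem:succ}, $\Res[\FF]=\Suc$, so (M3) holds with $C=\Res$. By (b),
$r$ supports $M$. This gives (c).

Assume (c), with model $r$. If $\theta$ is consistent with a successful node
of a computation for $G$, Lemmas~\ref{lem:succ} and~\ref{lem:bound} show that
the complement of each literal of $G\theta$ has finite grade. No such
complement is true, so $G\theta$ is not false. If $G\theta$ is true then
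$r(G\theta)=\infty$. By Lemma~\ref{lem:bound} we may apply
Lemma~\ref{lem:survive} with $U=\Suc$, and $\theta$ is consistent with an open
node. This gives (a).
\end{proof}

Naish's three theorems for normal programs follow by
Proposition~\ref{prop:chain}. His completeness theorem also says that the
literals waiting in the open node can be made true. That is the inequality
$r(\Gamma\beta)>0$ of Lemma~\ref{lem:survive} for the grading obtained from his
model. The implication from (b) to (a) parallels Drabent's theorem that
correctness under Kunen's semantics implies semi-completeness
\cite{Drabent25}.

Most programmers do not intend their programs to flounder. They can forget
about conditional facts.

\begin{theorem}[exactness without floundering]\label{thm:noflounder}
Suppose no computation for a ground atom has a floundered node. Then $P$ is
correct for $M$ if and only if some graded model of $P$ supports $M$.
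\end{theorem}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:chain} and
Theorem~\ref{thm:exact}. For necessity it remains to check (M2) for
$r_{\Suc}$. It is enough to show that $A\in\Suc$ whenever there is a ground
clause instance $A\leftarrow B$ with positive body atoms in $\Suc$ and negated
atoms in $\FF$.

Choose skeletons for the positive body atoms by (\ref{eq:skel}) and put them
below the clause, obtaining a skeleton $K$. The set $E=E(K)\cup\{A=h(K)\}$ has
a unifier which maps every atom negated in $N(K)$ into $\FF$. Resolving as $K$
prescribes leads from $A$ to the node $(E\mid N(K))$. A grounded literal has
the same value under all unifiers of $E$, so each one can be deleted. The
resulting node is successful or floundered, and hence successful.
\end{proof}

\section{The limits of declarative reasoning}

\subsection{No declarative condition is weaker}

Conditional models depend on more than the instances of the clauses, and
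Section~\ref{sec:gaps} shows that an exact condition has to. We now determine
how much can be proved without such dependence.

We also address a natural objection. Lemma~\ref{lem:fail} uses coroutining, so
one might hope for a weaker condition which is good enough for ordinary Prolog.
By \emph{Prolog} we mean leftmost selection and depth-first search in clause
order, halting with an error if a non-ground negative literal is selected. The
ground atoms on which it succeeds are in $\Suc$, and those on which it fails
are in $\FF$. Consider four steps used in partial evaluation.
\begin{description}
\item[(T1)] Reorder the clauses, or the literals of a body.
\item[(T2)] Add a ground instance of a clause.
\item[(T3)] Unfold a positive body atom: replace the clause by all its
resolvents on that atom with the clauses of the current program.
\item[(T4)] Delete a ground body literal on which Prolog succeeds in the
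current program.
\end{description}
The extended instances of the resolvents in (T3) are exactly the clauses
obtained from an extended instance of the unfolded clause by replacing the
chosen atom with the body of an extended clause instance for that atom. The
same is true of ground instances.

\begin{theorem}[weakest declarative condition]\label{thm:weakest}
For every program $P$ and specification $M=(T,F)$ the following are
equivalent.
\begin{enumerate}
\item[(a)] Some graded model of $P$ supports $M$.
\item[(b)] $P\cup\Delta$ is correct for $M$, for every finite set $\Delta$ of
ground instances of clauses of $P$.
\item[(c)] In no program obtained from $P$ by steps \textup{(T1)--(T4)} does
Prolog succeed on an atom of $F$ or fail on an atom of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(a) implies (b) and (c).} By Theorem~\ref{thm:exact} it suffices to show
that each step preserves the existence of a graded model supporting $M$. Let
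$r$ be one. For (T1) and (T2) it remains a graded model.

For (T3) use $r'=\lfloor r/2\rfloor$, which keeps infinite grades infinite. If
$r'(A)>n$ then (M1) gives an instance $A\leftarrow B$ with $r(B)\ge 2n+1$. If
this is an instance of the unfolded clause, a second use of (M1) replaces the
chosen atom by a body of grade at least $2n$. Either way we have an instance
of the new program whose body has $r'$-grade at least $n$. If $r'(\neg A)>n$,
each ground instance with head $A$ in the old program has a literal $L$ with
$r(\ol L)\ge 2n+1$. If $L$ is the atom being replaced, a second use of (M2)
gives a literal $L'$ in the replacing body with $r(\ol{L'})\ge 2n$. So $r'$
satisfies (M2).

For (T4), let $L$ be the deleted literal. By Lemma~\ref{lem:bound},
$m=r(\ol L)$ is finite. Use $r'=\max(r-m-1,0)$. Condition (M1) for $r'$ at $n$
follows from (M1) for $r$ at $n+m+1$. The same goes for (M2), because the
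literal it provides has a complement of grade above $m$ and so is not $L$.

\smallskip
For the converses, suppose (a) fails. Then some true literal has finite grade
under the fixpoint $\rho$ for $P$. Its complement is a false literal $L$ with
$\rho(\ol L)<\infty$. We show that every ground literal $L$ with
$m=\rho(\ol L)<\infty$ can be made to succeed, by induction on $m$. Here
$\neg A$ succeeds when $A$ fails.

\smallskip
\emph{(b) implies (a).} By Corollary~\ref{cor:fail}, the operator $\fail$ is
the same for all the programs $P\cup\Delta$. The operator $\suc$ grows with
$\Delta$, and therefore so do $\Suc$ and $\FF$.

If $L$ is an atom, (P2) gives a ground instance $L\leftarrow B$, and the
induction hypothesis applies to each literal of $B$. Take the union of the
resulting sets $\Delta$ and add this instance. Then $L\in\Suc$. If $L=\neg A$,
Lemma~\ref{lem:fail} gives a finite set $U$ with $A\in\fail(U,\emptyset)$, and
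the induction hypothesis applies to each member of $U$. For the union of the
resulting sets $\Delta$ we have $U\subseteq\Suc$, so $A\in\FF$. Thus (b) fails.

\smallskip
\emph{(c) implies (a).} Keep $\rho$ fixed. Let $U^*$ and $V^*$ be the sets of
ground atoms $A$ with $\rho(\neg A)<\infty$ and with $\rho(A)<\infty$,
respectively. They are disjoint by Proposition~\ref{prop:fix}. Call a program
\emph{good} if $\rho$ satisfies (P1) and (P2) for it, as it does for $P$.

Steps (T1) and (T2) preserve goodness. So does (T3): by (P1), replacing an
atom by a body cannot raise the grade of a conjunction, and for (P2) we apply
that property again to the replaced atom. Step (T4) preserves goodness when
the complement of the deleted literal has finite grade, because the literal
itself then has grade $\infty$.

We prove that any good program can be transformed into a good program in which
Prolog succeeds on $L$, and in which $L$ is a fact if it is positive. The
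transformation will obey three restrictions:
\begin{itemize}
\item it adds only ground clauses with heads in $U^*$;
\item it deletes literals only from clauses it has added;
\item it unfolds only clauses whose heads have an instance in $V^*$.
\end{itemize}
In particular, ground clauses with heads in $U^*$ that were already present
are at most reordered.

Suppose $L$ is an atom. Add the ground instance $L\leftarrow L_1,\dots,L_k$
given by (P2). For each $i$ in turn, use the induction hypothesis to make
Prolog succeed on $L_i$, and delete $L_i$ from this clause. Finally move the
fact $L$ to the front.

Suppose $L=\neg A$, so $\rho(A)=m$. Perform $m$ rounds of unfolding. At the
start of a round, mark the positive body atoms of the clauses whose heads
match $A$. Then unfold marked atoms, leaving newly introduced atoms unmarked,
until no clause matching $A$ has a marked atom. Each unfolding replaces a
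clause by finitely many with fewer marks, so the round ends. Property (P1)
holds throughout. As in Lemma~\ref{lem:fail}, after $j$ rounds each extended
instance $A\leftarrow B$ contains a negative literal of grade less than $m$ or
a positive body atom of grade less than $m-j$. After $m$ rounds it contains
such a negative literal.

For each clause matching $A$, consider the instance with head $A$ in which the
remaining variables are $\bot$. Its negative literal of grade less than $m$
does not contain $\bot$, so it is determined by matching the head. We obtain a
finite set $U$ of ground atoms $A'$ with $\rho(\neg A')<m$ such that
\begin{equation}\label{eq:block}
\text{every extended clause instance with head $A$ contains some $\neg A'$
with $A'\in U$.}
\end{equation}
Use the induction hypothesis to make the members of $U$ facts, one after
another. This preserves (\ref{eq:block}), because unfolding keeps negative
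literals and the added clauses have ground heads other than $A$.

Consider again the instances with remaining variables $\bot$. They show that
each clause matching $A$ has a literal which matching turns into some $\neg A'$
with $A'\in U$. Move this literal to the front of the body, and move the facts
$U$ to the front of the program. Prolog now rejects each clause for $A$ at its
first literal, so it succeeds on $\neg A$. Thus (c) fails.
\end{proof}

Regard a verification method as a class of pairs $(P,M)$ that it accepts. If
it accepts only correct programs and is closed under (T2), the theorem says
that graded models verify everything it accepts. The same holds if it is
merely sound for Prolog and closed under (T1)--(T4). The method of graded
models has all these properties, so it imposes the weakest condition in both
classes.

\begin{corollary}\label{cor:kunen}
Suppose $P$ is correct for $M$ under Kunen's semantics, that is, no false
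literal is a three-valued consequence of the completion of $P$. Then some
graded model of $P$ supports $M$. The converse does not hold.
\end{corollary}

\begin{proof}
Adding ground instances gives an equivalent completion. SLDNF resolution is
sound for three-valued consequences of the completion: atoms in $\Suc$ and
negations of atoms in $\FF$ are such consequences \cite{Kunen89}. So every
$P\cup\Delta$ satisfies Theorem~\ref{thm:exact}(b), and
Theorem~\ref{thm:weakest} applies.

For the converse take the clause $p\leftarrow\neg q(X)$ and the fact $q(X)$,
with $T=\{p\}$ and $F=\emptyset$. The completion implies $\neg p$. But giving
grade $\infty$ to $p$ and $\neg q(\bot)$, and $0$ to all other literals, yields
a graded model.
\end{proof}

\subsection{Finitely many truth values are not enough}

Having gone from two truth values to three and then four, one might hope that
some larger finite number would do. The \emph{ground graph} of $(P,M)$ has the
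ground atoms and ground clause instances as elements. It has binary relations
linking each instance to its head, its positive body atoms and its negated
atoms, and unary relations $T$ and $F$.

A method which assigns finitely many truth values to atoms, and checks the
values of heads against those of bodies, is expressed by a monadic
second-order (MSO) sentence about this graph: there is one existential set
quantifier for each truth value. MSO can also express least and greatest
fixpoints and well-foundedness. What it lacks is a way to say that finite
lengths are unbounded, a limitation familiar from \cite{Boj04}.

We use two standard facts (see \cite{Makowsky04}). Over a finite relational
vocabulary there are only finitely many \emph{$k$-types}, that is, classes of
structures satisfying the same MSO sentences of quantifier rank at most $k$.
Also, two disjoint unions have the same $k$-type if their summands can be
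paired off with equal $k$-types, because the Ehrenfeucht--Fra\"iss\'e game can
be played separately on each pair.

\begin{theorem}[no finite-valued method is exact]\label{thm:mso}
Over the alphabet with function symbols $0$, $s/1$ and $f/2$, no MSO sentence
holds in the ground graph of $(P,M)$ exactly when $P$ is correct for $M$. This
is so even if $P$ is required to be definite.
\end{theorem}

\begin{proof}
Let $T=\{p\}$ and $F=\emptyset$. The programs $P_\infty$ and $P_m$, for
$m\in\N$, all contain $q(s(X),Y)\leftarrow q(X,Y)$. Their clauses for $p$ are
\[
P_\infty:\ p\leftarrow q(X,X)\qquad\qquad
P_m:\ p\leftarrow q(s^j(0),f(s^j(0),Y))\quad(0\le j\le m).
\]
Let $b$ range over the ground terms not of the form $s(t)$. Giving $p$ grade
$\infty$, each ground $q(s^n(b),u)$ grade $n$, and all other literals grade $0$
yields a graded model of $P_\infty$. So $P_\infty$ is correct. In $P_m$ the
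goal $p$ fails, so $P_m$ is not.

Remove $p$ from the ground graphs and mark the instances of its clauses with a
new unary relation. What remains is a disjoint union of rays, one for each
pair $(b,u)$. The ray consists of the atoms $q(s^n(b),u)$, $n\in\N$, the
instances linking them, and at most one marked instance. Write $R_n$ for a ray
with a marked instance attached at position $n$, and $R_-$ for a ray with
none. For $P_\infty$ there are countably infinitely many copies of $R_-$ and of
every $R_n$. For $P_m$ there are countably infinitely many copies of $R_-$ and
of each of $R_0,\dots,R_m$, and no other rays.

Given $k$, choose $m$ so that every $R_n$ has the $k$-type of some $R_j$ with
$j\le m$. The same $k$-types then occur in the two unions, each countably
infinitely often, so the unions have the same $k$-type. In both graphs $p$ is
joined to exactly the marked instances. The winning strategy therefore extends
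to the full graphs by answering $p$ with $p$. No sentence of rank $k$
distinguishes $P_\infty$ from $P_m$.
\end{proof}

The following table summarises the conditions. Each row accepts strictly more
pairs $(P,M)$ than the row above it, by Proposition~\ref{prop:chain} and the
three examples of Section~\ref{sec:gaps}.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Kind of model supporting $M$ & Relationship to correctness\\
\hline
three-valued & sufficient\\
four-valued & sufficient\\
graded & equivalent to correctness of every $P\cup\Delta$\\
conditional & equivalent to correctness of $P$\\
\hline
\end{tabular}
\end{center}

\section{Program verification}

Grades need not be mysterious. The following program is meant to run with
coroutining. A producer generates a stream, and a consumer fails if it sees
two equal neighbours.
\begin{verbatim}
    run :- from(0, L), check(L).
    from(N, [N|L]) :- from(s(N), L).
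    check([X,Y|L]) :- not same(X, Y), check([Y|L]).
    same(X, X).
\end{verbatim}
We want to know that \texttt{run} never fails, so we specify it as true. No
four-valued model contains it. Such a model would contain some
$\mathtt{from}(t,l)$, and then \texttt{from} atoms with ever smaller second
arguments.

The programmer's informal argument is that every finite prefix of the stream
passes the check. This translates directly into grades for ground literals.
\begin{itemize}
\item \texttt{run} has grade $\infty$, and so does $\neg\mathtt{same}(t,u)$
for $t\ne u$.
\item The grade of $\mathtt{from}(t,l)$ is the largest $k$ such that $l$
begins with the $k$ elements $t,s(t),\dots,s^{k-1}(t)$.
\item The grade of $\mathtt{check}(l)$ is the largest $k$ such that $l$ begins
with $k+1$ elements in which neighbours differ, or $0$ if there is no such $k$.
\end{itemize}
All other extended literals have grade $0$.

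To check (M1) for \texttt{run} at $n$, take \texttt{L} to be
$[0,s(0),\dots,s^n(0)]$. The two body atoms have grades $n+1$ and $n$. A
\texttt{from} or \texttt{check} atom of grade $k>0$ matches its clause, the
recursive call has grade $k-1$, and the negative literal, if any, has grade
$\infty$. Condition (M2) concerns only $\neg\mathtt{same}(t,u)$ with $t\ne u$,
and no clause instance has the head $\mathtt{same}(t,u)$. By
Theorem~\ref{thm:exact}, \texttt{run} does not fail under any computation
rule.

Conditional facts are needed only for claims of a different sort. For the
single clause $p\leftarrow\neg q(X)$ with $p$ false, let $C$ contain just that
clause. Give $\neg p$ grade $\infty$ and all other literals grade $0$. The set
$C$ is closed, and $C[V]$ is empty because $X$ does not occur in the head. So
we have a conditional model. By Theorem~\ref{thm:weakest} there is no graded
model supporting this specification, which warns the programmer that adding a
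logically redundant clause can produce a wrong answer.

\section{Conclusion}

Naish's question has two answers, depending on what a condition may look at.
If it may look at the text of the clauses, the weakest condition is the
existence of a conditional model, and this is equivalent to correctness. If it
must be indifferent to adding ground instances of clauses, the weakest
condition is the existence of a graded model. The two coincide when no ground
atom flounders. Neither can be reduced to finitely many truth values for
ground atoms.

Exactness does not make verification automatic, since the programmer must
still find the grades. We have also not characterised correctness of one fixed
program text under one fixed computation rule. That property is weaker still,
and Theorem~\ref{thm:weakest} shows that a method which exploits it for Prolog
must give up stability under partial evaluation. For correctness under all
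computation rules, a failed proof now has only two explanations: the grades or
conditional facts were badly chosen, or the program is wrong.

\end{document}
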